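\documentclass[twoside,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}[1]{{\boldsymbol{#1}}}
\newcommand{\bH}{\bs H}\newcommand{\bV}{\bs V}\newcommand{\bZ}{\bs Z}
\newcommand{\bW}{\bs W}\newcommand{\bX}{\bs X}
\newcommand{\bu}{\bs u}\newcommand{\bv}{\bs v}\newcommand{\bw}{\bs w}
\newcommand{\by}{\bs y}\newcommand{\bz}{\bs z}\newcommand{\be}{\bs e}
\newcommand{\bp}{\bs p}\newcommand{\bff}{\bs f}\newcommand{\bg}{\bs g}
\newcommand{\bh}{\bs h}\newcommand{\bmu}{\bs\mu}\newcommand{\bxi}{\bs\xi}
\newcommand{\bpi}{\bs\pi}\newcommand{\bga}{\bs\gamma}\newcommand{\one}{\bs 1}
\newcommand{\hb}{\widehat\beta}\newcommand{\hp}{\widehat\pi}
\newcommand{\dt}{\partial_t}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}

\newtheorem{thm}{Theorem}[section]
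\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the vanishing viscosity limit
for the Cahn--Hilliard equation with
forward-backward dynamic boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colli, Fukao and Scarpa proved that, as the surface diffusion vanishes, a
bulk-surface Cahn--Hilliard system with maximal monotone nonlinearities
converges to a well-posed problem with a forward-backward dynamic boundary
condition. A simpler proof of their theorem is given, under the same
assumptions. It works on the weak solutions themselves and involves no
regularized problem and no elliptic regularity. One variational inequality
yields the energy bound, the bound on the mean of the chemical potential and
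the continuous dependence. The bulk nonlinearity is controlled by a sign lemma
of Brezis--Strauss type, which is proved in a few lines. The same two tools lead
to the refined convergence and to the error estimate for graphs of equal growth.

\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35K61, 35K25, 35D30, 35B25, 47J35.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary
$\Gamma$, and let $T>0$. The subject of this note is the Cahn--Hilliard equation
\begin{align}
 \dt u-\Delta\mu=0\qquad&\text{in } Q:=\Omega\times(0,T),\label{P1}\\
 \mu\in-\Delta u+\beta(u)+\pi(u)-f\qquad&\text{in } Q,
\end{align}
in which the traces $u_\Gamma$ and $\mu_\Gamma$ of the phase variable $u$ and of
the chemical potential $\mu$ obey
\begin{align}
 \dt u_\Gamma+\partial_\nu\mu-\Delta_\Gamma\mu_\Gamma=0
 \qquad&\text{on }\Sigma:=\Gamma\times(0,T),\label{P3}\\
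 \mu_\Gamma\in\partial_\nu u-\delta\Delta_\Gamma u_\Gamma
 +\beta_\Gamma(u_\Gamma)+\pi_\Gamma(u_\Gamma)-f_\Gamma
 \qquad&\text{on }\Sigma,\label{P4}
\end{align}
and the evolution starts from
\begin{equation}\label{P5}
 u(0)=u_0\quad\text{in }\Omega,\qquad u_\Gamma(0)=u_{0\Gamma}\quad\text{on }\Gamma.
\end{equation}
We write $\partial_\nu$ for the outer normal derivative and $\Delta_\Gamma$ for the
Laplace--Beltrami operator. The graphs $\beta,\beta_\Gamma$ are maximal monotone
and $\pi,\pi_\Gamma$ are Lipschitz functions, which covers the quartic,
logarithmic and double obstacle potentials. The parameter $\delta\ge0$ weighs the
surface diffusion. Since $\beta_\Gamma+\pi_\Gamma$ need not be monotone,
\eqref{P3}--\eqref{P4} is of forward-backward type when $\delta=0$.

The bulk equation goes back to \cite{CH58} and the boundary condition to
\cite{GMS11}. For $\delta>0$, and when $\beta_\Gamma$ dominates $\beta$, the system
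was solved in \cite{CF15}. Colli, Fukao and Scarpa \cite{CFS} then showed that the
solutions converge as $\delta\searrow0$ and that the limit problem is well posed.
Similar limits were studied in \cite{Sca19,CF20} for boundary conditions of
Allen--Cahn type, and later in \cite{CFS2,LW25} for other couplings of the two
chemical potentials.

The proof in \cite{CFS} has five a priori estimates. Two of them use $\dt u$ and a
selection of $\beta(u)$ as test functions. Neither is admissible, so these
estimates are justified by going back to the viscous and Yosida regularization of
\cite{CF15}, and the domination condition has to be transferred to the regularized
graphs by a lemma from \cite{CC13}. The inequality of \cite{MZ04}, normal traces
and elliptic regularity are used as well. The papers \cite{CFS2,LW25} also draw
their estimates from regularized problems, and the stationary theory in
\cite{GKS} relies on the same transfer of the domination condition.

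Our contribution is a proof that needs only the definition of weak solution. It
has three estimates and rests on two observations.
\begin{itemize}
\item Weak solutions satisfy a variational inequality whose constants do not depend
on $\delta\ge0$ (Lemma~\ref{lem:VI}). Comparing a solution with its own past gives
the energy bound. Comparing it with two constants bounds the mean of $\mu$.
Comparing it with another solution gives the continuous dependence and the error
estimate.
\item The second equation may be tested by \emph{any} square integrable selections of
$\beta(u)$ in $\Omega$ and of $\beta(u_\Gamma)$ on $\Gamma$, although they have no
gradient and no trace relation (Lemma~\ref{lem:sign}). The domination condition can
thus be applied just as it is stated.
\end{itemize}

Both observations have classical origins. The first is an evolution variational
inequality for a semiconvex energy \cite{Bre73,AGS}, and our energy bound is the
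familiar difference quotient argument for the chain rule of convex analysis. Such
inequalities served in \cite{LR18} to homogenize Cahn--Hilliard equations, and a
gradient flow approach to dynamic boundary conditions is found in \cite{GK20}.
That an interior mean value of $u$ controls the mean of $\mu$ is known from
\cite{KNP95,MZ04}. The second observation is a bulk-surface version of a lemma of
Brezis and Strauss \cite[Lemma~2]{BS73}, which we prove directly. From \cite{CFS}
we keep the $\limsup$ argument that identifies the boundary term, and the use of
the dual norm to measure differences of solutions.

Section~\ref{sec:main} contains the setting and the statements, and
Section~\ref{sec:proof} the proofs. The proof of the main theorem ends with
Subsection~\ref{ss:cd}. The Appendix, which is not needed for the theorems,
constructs approximating initial data.

\section{Setting and main results}\label{sec:main}

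We make the assumptions of \cite{CFS}.
\begin{description}
\item[A1] $\beta=\partial\hb$ and $\beta_\Gamma=\partial\hb_\Gamma$, where
$\hb,\hb_\Gamma:\R\to[0,+\infty]$ are convex, lower semicontinuous, and vanish at
$0$. In particular $0\in\beta(0)\cap\beta_\Gamma(0)$.
\item[A2] $D(\beta_\Gamma)\subseteq D(\beta)$ and, for some $M>0$, the minimal
sections satisfy
\[
 |\beta^\circ(r)|\le M\bigl(1+|\beta_\Gamma^\circ(r)|\bigr)
 \qquad\forall\,r\in D(\beta_\Gamma).
\]
\item[A3] $\pi,\pi_\Gamma:\R\to\R$ are Lipschitz continuous. We call $\ell$ a
common Lipschitz constant, and $\hp,\hp_\Gamma$ the primitives vanishing at $0$.
\end{description}

\subsection{Variational setting}

Put $H:=L^2(\Omega)$, $V:=H^1(\Omega)$, $H_\Gamma:=L^2(\Gamma)$,
$Z_\Gamma:=H^{1/2}(\Gamma)$ and $V_\Gamma:=H^1(\Gamma)$. Bold letters are pairs,
as in $\bz=(z,z_\Gamma)$, $\one=(1,1)$ and
$\bpi(\bz)=(\pi(z),\pi_\Gamma(z_\Gamma))$. Let
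\begin{gather*}
 \bH:=H\times H_\Gamma,\qquad
 \bZ:=\{\bz\in V\times Z_\Gamma:\ z_\Gamma=z_{|\Gamma}\},\\
 \bV:=\bZ\cap(V\times V_\Gamma),\qquad
 \bW:=\bZ\cap\bigl(H^2(\Omega)\times H^2(\Gamma)\bigr).
\end{gather*}
Without a subscript, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $\bH$, and
$\langle\cdot,\cdot\rangle$ is a duality pairing. The embeddings
$\bV\subset\bZ\subset\bH\subset\bV^*$ are dense and $\bZ\subset\bH$ is compact.
We fix a bounded linear extension operator $\mathcal R:Z_\Gamma\to\bZ$, so that the
boundary component of $\mathcal Rz_\Gamma$ is $z_\Gamma$.

Let $\bX_0:=\bZ$ and $\bX_\delta:=\bV$ for $0<\delta\le1$. For
$\by,\bz\in\bX_\delta$ we set
\[
 a_\delta(\by,\bz):=\int_\Omega\nabla y\cdot\nabla z
 +\delta\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma z_\Gamma,
 \qquad |\bz|_\delta^2:=a_\delta(\bz,\bz)+m(\bz)^2,
\]
where $m(\bz):=\langle\bz,\one\rangle/(|\Omega|+|\Gamma|)$ and the boundary
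integral is omitted if $\delta=0$. If $\bar z$ is the average of $z$ in $\Omega$,
the Poincar\'e--Wirtinger and trace inequalities give
$\|\bz-\bar z\one\|_{\bZ}\le C\|\nabla z\|_H$, and hence also
$|m(\bz)-\bar z|\le C\|\nabla z\|_H$. So $|\cdot|_0$ and $|\cdot|_1$ are equivalent
Hilbert norms on $\bZ$ and on $\bV$, respectively. We give $\bV^*$ the norm
$\|\cdot\|_*$ dual to $|\cdot|_1$, with scalar product $(\cdot,\cdot)_*$.

By Ehrling's lemma there is $\kappa=\kappa(\Omega,\ell)>0$ such that
$\frac\ell2\|\bz\|^2+\frac12m(\bz)^2\le\frac14|\bz|_0^2+\kappa\|\bz\|_*^2$ on $\bZ$.
Since $|\bz|_0\le|\bz|_\delta$, it follows that
\begin{equation}\label{ehr}
 \tfrac12a_\delta(\bz,\bz)-\tfrac\ell2\|\bz\|^2
 \ge\tfrac14|\bz|_\delta^2-\kappa\|\bz\|_*^2
 \qquad\forall\,\delta\in[0,1],\ \bz\in\bX_\delta.
\end{equation}

\subsection{Concepts of solution}

The two notions below are those of \cite{CFS}. In both, $\bu_0\in\bX_\delta$ and
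$\bff\in L^2(0,T;\bH)$.

\begin{defin}[$\delta>0$]
We call $(\bu,\bmu,\bxi)$ a weak solution of \eqref{P1}--\eqref{P5} if
\[
 \bu\in H^1(0,T;\bV^*)\cap L^\infty(0,T;\bV)\cap L^2(0,T;\bW),\quad
 \bmu\in L^2(0,T;\bV),\quad\bxi\in L^2(0,T;\bH),
\]
$\bu(0)=\bu_0$, $\xi\in\beta(u)$ a.e.\ in $Q$,
$\xi_\Gamma\in\beta_\Gamma(u_\Gamma)$ a.e.\ on $\Sigma$, and, a.e.\ in $(0,T)$,
\begin{align}
 \langle\dt\bu,\bz\rangle+a_1(\bmu,\bz)&=0&&\forall\,\bz\in\bV,\label{w1}\\
 a_\delta(\bu,\bz)+(\bxi,\bz)&=(\bmu+\bff-\bpi(\bu),\bz)
 &&\forall\,\bz\in\bV.\label{w2}
\end{align}
\end{defin}

\begin{defin}[$\delta=0$]
We call $(\bu,\bmu,\bxi)$ a weak solution of \eqref{P1}--\eqref{P5} if
\begin{gather*}
 \bu\in H^1(0,T;\bV^*)\cap L^\infty(0,T;\bZ),\qquad\Delta u\in L^2(0,T;H),\\
 \bmu\in L^2(0,T;\bV),\qquad\bxi\in L^2(0,T;H\times Z_\Gamma^*),
\end{gather*}
$\bu(0)=\bu_0$, $\xi\in\beta(u)$ a.e.\ in $Q$, the identities \eqref{w1} and
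\begin{equation}\label{w20}
 a_0(\bu,\bz)+(\xi,z)_H+\langle\xi_\Gamma,z_\Gamma\rangle
 =(\bmu+\bff-\bpi(\bu),\bz)\qquad\forall\,\bz\in\bZ
\end{equation}
hold a.e.\ in $(0,T)$, and
\begin{equation}\label{sub}
 \int_\Sigma\hb_\Gamma(u_\Gamma)+\int_0^T\langle\xi_\Gamma,z_\Gamma-u_\Gamma\rangle
 \le\int_\Sigma\hb_\Gamma(z_\Gamma)\qquad\forall\,z_\Gamma\in L^2(0,T;Z_\Gamma).
\end{equation}
\end{defin}

\subsection{Main results}

We say that the data $(\bu_0,\bff)$ are \emph{$\delta$-admissible} if
\begin{gather}
 \bu_0\in\bX_\delta,\quad\hb(u_0)\in L^1(\Omega),\quad
 \hb_\Gamma(u_{0\Gamma})\in L^1(\Gamma),\quad
 m(\bu_0)\in\operatorname{Int}D(\beta_\Gamma),\label{adm}\\
 \bff=\bg+\bh,\qquad\bg\in W^{1,1}(0,T;\bH),\qquad\bh\in L^2(0,T;\bV).\nonumber
\end{gather}
As in \cite{CFS}, the starting point is that for $\delta>0$ such data possess a
weak solution, with $\bu$ unique; see \cite[Thms.~2.1--2.2]{CF15}. This only
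provides the family that appears in the next statement. We never use the way in
which its members are constructed. The main theorem is \cite[Thm.~2.8]{CFS}.

\begin{thm}\label{thm:main}
Assume {\bf A1--A3} and let $(\bu_0,\bff)$ be $0$-admissible. For each
$\delta\in(0,1)$ let $(\bu^\delta,\bmu^\delta,\bxi^\delta)$ be any weak solution
with $\delta$-admissible data $\bu_0^\delta$ and
$\bff^\delta=\bg^\delta+\bh^\delta$. Suppose that
\begin{gather}
 \delta\|\nabla_\Gamma u_{0\Gamma}^\delta\|_{H_\Gamma}^2
 +\|\hb(u_0^\delta)\|_{L^1(\Omega)}
 +\|\hb_\Gamma(u_{0\Gamma}^\delta)\|_{L^1(\Gamma)}\le M_0,\label{h1}\\
 \|\bg^\delta\|_{W^{1,1}(0,T;\bH)}+\|\bh^\delta\|_{L^2(0,T;\bV)}\le M_0\label{h2}
\end{gather}
with $M_0$ independent of $\delta$, and that
\begin{equation}\label{h3}
 \bu_0^\delta\wto\bu_0\ \text{ in }\bZ,\qquad
 \bff^\delta\wto\bff\ \text{ in }L^2(0,T;\bH)\qquad\text{as }\delta\searrow0.
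\end{equation}
Then every sequence $\delta\searrow0$ has a subsequence along which
\begin{align}
 \bu^\delta\to\bu\quad&\text{in }C^0([0,T];\bH),\label{c1}\\
 \bu^\delta\wsto\bu\quad&\text{in }H^1(0,T;\bV^*)\cap L^\infty(0,T;\bZ),\label{c2}\\
 \Delta u^\delta\wto\Delta u\quad&\text{in }L^2(0,T;H),\label{c3}\\
 \delta\bu^\delta\to\bs0\quad&\text{in }L^\infty(0,T;\bV),\label{c4}\\
 \bmu^\delta\wto\bmu\quad&\text{in }L^2(0,T;\bV),\label{c5}\\
 \bxi^\delta\wto\bxi\quad&\text{in }L^2(0,T;H\times V_\Gamma^*),\label{c6}\\
 \xi_\Gamma^\delta-\delta\Delta_\Gamma u_\Gamma^\delta\wto\xi_\Gamma
 \quad&\text{in }L^2(0,T;Z_\Gamma^*),\label{c7}
\end{align}
where $(\bu,\bmu,\bxi)$ is a weak solution for $\delta=0$ with data $(\bu_0,\bff)$.

There is $K=K(\Omega,T,\ell)$ such that any two weak solutions for $\delta=0$,
with data $(\bu_{0,i},\bff_i)$, $i=1,2$, and $m(\bu_{0,1})=m(\bu_{0,2})$, satisfy
\begin{equation}\label{cd}
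 \|\bu_1-\bu_2\|_{L^\infty(0,T;\bV^*)\cap L^2(0,T;\bZ)}
 \le K\bigl(\|\bu_{0,1}-\bu_{0,2}\|_*+\|\bff_1-\bff_2\|_{L^2(0,T;\bH)}\bigr).
\end{equation}
The data determine $\bu$ and $\bmu-\bxi$, and \eqref{c1}--\eqref{c4} hold for the
whole family. If $\beta$ is single-valued, the data determine $(\bu,\bmu,\bxi)$,
and \eqref{c5}--\eqref{c7} hold for the whole family too.
\end{thm}

\begin{remark}
In \cite{CFS} the subsequence is extracted in the proof and left implicit in the
statement. For multivalued $\beta$ it cannot be avoided. Indeed, take
$\hb=\hb_\Gamma=|\cdot|$, $\pi=\pi_\Gamma=0$, $\bff^\delta=\bs0$ and
$\bu_0^\delta=\delta\sigma_\delta\one$ with
$\sigma_\delta:=(-1)^{\lfloor1/\delta\rfloor}$. The only solution is
$\bu^\delta\equiv\bu_0^\delta$, $\bmu^\delta=\bxi^\delta=\sigma_\delta\one$, and
$\sigma_\delta$ has no limit.
\end{remark}

We also recover the two complements \cite[Thms.~2.10 and~2.12]{CFS}.

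\begin{thm}\label{thm:ref}
Add to the hypotheses of Theorem~\ref{thm:main} that $D(\beta)=D(\beta_\Gamma)$
and, for some $M\ge1$,
\begin{equation}\label{same}
 \tfrac1M|\beta_\Gamma^\circ(r)|-M\le|\beta^\circ(r)|
 \le M\bigl(1+|\beta_\Gamma^\circ(r)|\bigr)\qquad\forall\,r\in D(\beta).
\end{equation}
Then every limit triplet satisfies $\xi_\Gamma\in\beta_\Gamma(u_\Gamma)$ and
$\mu_\Gamma=\partial_\nu u+\xi_\Gamma+\pi_\Gamma(u_\Gamma)-f_\Gamma$ a.e.\ on
$\Sigma$, with
\[
 u\in L^2(0,T;H^{3/2}(\Omega)),\qquad u_\Gamma\in L^2(0,T;V_\Gamma),\qquad
 \partial_\nu u,\ \xi_\Gamma\in L^2(0,T;H_\Gamma).
\]
The convergence \eqref{c6} holds weakly in $L^2(0,T;\bH)$ and, for the whole family,
\begin{gather*}
 \bu^\delta\wto\bu\ \text{ in }L^2(0,T;\bV),\qquad
 \delta u_\Gamma^\delta\wto0\ \text{ in }L^2(0,T;H^{3/2}(\Gamma)),\\
 \partial_\nu u^\delta-\delta\Delta_\Gamma u_\Gamma^\delta\wto\partial_\nu u
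 \ \text{ in }L^2(0,T;H_\Gamma).
\end{gather*}
\end{thm}

\begin{thm}\label{thm:err}
Add to the hypotheses of Theorem~\ref{thm:ref} that $m(\bu_0^\delta)=m(\bu_0)$ for
all $\delta$. Then, with $C$ independent of $\delta\in(0,1)$,
\[
 \|\bu^\delta-\bu\|_{L^\infty(0,T;\bV^*)\cap L^2(0,T;\bZ)}
 \le C\bigl(\delta^{1/2}+\|\bu_0^\delta-\bu_0\|_*
 +\|\bff^\delta-\bff\|_{L^2(0,T;\bH)}\bigr).
\]
\end{thm}

\section{Proofs}\label{sec:proof}

\subsection{Two inequalities}

Consider a weak solution with $\delta\in[0,1)$. Taking $\bz=\one$ in \eqref{w1}
shows that $m(\bu)$ is constant in time. Equation \eqref{w1} also says that
$-\dt\bu$ is the Riesz image of $\bmu-m(\bmu)\one\in(\bV,|\cdot|_1)$. Hence, a.e.\
in $(0,T)$,
\begin{equation}\label{riesz}
 |\bmu-m(\bmu)\one|_1=\|\dt\bu\|_*,\qquad
 (\bmu,\by)=-(\dt\bu,\by)_*\quad\text{if }\by\in\bH,\ m(\by)=0.
\end{equation}
The free energy of $\bz\in\bX_\delta$ is
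\[
 E_\delta(\bz):=\tfrac12a_\delta(\bz,\bz)+\int_\Omega(\hb+\hp)(z)
 +\int_\Gamma(\hb_\Gamma+\hp_\Gamma)(z_\Gamma)\in(-\infty,+\infty].
\]
We have $(\hb+\hp)(r)\ge\pi(0)r-\frac\ell2r^2$, and likewise on $\Gamma$, so that
\eqref{ehr} gives
\begin{equation}\label{coer}
 E_\delta(\bz)\ge\tfrac14|\bz|_\delta^2-\kappa\|\bz\|_*^2-\|\bpi(\bs0)\|\,\|\bz\|.
\end{equation}

\begin{lem}\label{lem:VI}
Let $(\bu,\bmu,\bxi)$ be a weak solution with $\delta\in[0,1)$. Then
$E_\delta(\bu)\in L^1(0,T)$ and, for each $\bz\in L^2(0,T;\bX_\delta)$,
\begin{equation}\label{VI}
 E_\delta(\bu)+(\bmu+\bff,\bz-\bu)+\tfrac14|\bz-\bu|_\delta^2
 \le E_\delta(\bz)+\kappa\|\bz-\bu\|_*^2\qquad\text{a.e.\ in }(0,T).
\end{equation}
\end{lem}

\begin{proof}
Put $\be:=\bz-\bu$. Almost everywhere in time,
\[
 \int_\Omega\hb(u)+(\xi,e)_H\le\int_\Omega\hb(z),\qquad
 \int_\Gamma\hb_\Gamma(u_\Gamma)+\langle\xi_\Gamma,e_\Gamma\rangle
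 \le\int_\Gamma\hb_\Gamma(z_\Gamma).
\]
This is clear from the pointwise inclusions, except for the second inequality when
$\delta=0$. In that case \eqref{sub}, tested by $0$, gives
$\hb_\Gamma(u_\Gamma)\in L^1(\Sigma)$. We then test \eqref{sub} by the function
equal to $z_\Gamma$ on an arbitrary measurable set of times and to $u_\Gamma$
elsewhere. The case $\bz=\bs0$ shows that $E_\delta(\bu)\in L^1(0,T)$.

Next, $\hp(z)\ge\hp(u)+\pi(u)e-\frac\ell2e^2$, and likewise on $\Gamma$. Expanding
$a_\delta(\bz,\bz)$ and using \eqref{w2} or \eqref{w20} tested by $\be$, we get
\[
 E_\delta(\bz)-E_\delta(\bu)\ge(\bmu+\bff,\be)
 +\tfrac12a_\delta(\be,\be)-\tfrac\ell2\|\be\|^2.
\]
It remains to apply \eqref{ehr}.
\end{proof}

\begin{lem}\label{lem:sign}
Let $\delta\in(0,1)$, and let $\bu\in\bV$ and $\bp\in\bH$ satisfy
$a_\delta(\bu,\bz)=(\bp,\bz)$ for all $\bz\in\bV$. Let $\Theta$ be a maximal
monotone graph in $\R\times\R$, and let $\bga\in\bH$ satisfy $\gamma\in\Theta(u)$
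a.e.\ in $\Omega$ and $\gamma_\Gamma\in\Theta(u_\Gamma)$ a.e.\ on $\Gamma$. Then
$(\bp,\bga)\ge0$.
\end{lem}

\begin{proof}
For $\lambda>0$ the function $\Theta_\lambda:=(I-(I+\lambda\Theta)^{-1})/\lambda$
is nondecreasing and $1/\lambda$-Lipschitz, and
$\bga=\Theta_\lambda(\bu+\lambda\bga)$ componentwise. Given $\by\in\bV$, put
$\bz:=\Theta_\lambda(\bu+\lambda\by)$. Then $\bz\in\bV$ and
$\|\bz-\bga\|\le\|\by-\bga\|$. By the chain rule,
$\nabla z=\theta\,(\nabla u+\lambda\nabla y)$ with $0\le\theta\le1/\lambda$, so
\[
 \nabla u\cdot\nabla z
 =\theta\bigl(|\nabla u+\tfrac\lambda2\nabla y|^2-\tfrac{\lambda^2}4|\nabla y|^2\bigr)
 \ge-\tfrac\lambda4|\nabla y|^2.
\]
The same holds on $\Gamma$. Therefore
\[
 (\bp,\bga)=a_\delta(\bu,\bz)+(\bp,\bga-\bz)
 \ge-\tfrac\lambda4a_\delta(\by,\by)-\|\bp\|\,\|\by-\bga\|.
\]
Let first $\lambda\searrow0$ and then $\by\to\bga$ in $\bH$.
\end{proof}

\subsection{Uniform estimates}

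Put $m_0:=m(\bu_0)$ and $m_\delta:=m(\bu_0^\delta)$, and choose $\rho>0$ with
$[m_0-2\rho,m_0+2\rho]\subset D(\beta_\Gamma)$. By \eqref{h3} there is
$\delta_0\in(0,1)$ such that, for $0<\delta<\delta_0$, the data $\bu_0^\delta$ are
bounded in $\bZ$ and $|m_\delta-m_0|\le\rho$. We consider only such $\delta$, and
$C$ denotes constants independent of it. By \eqref{h1},
$E_\delta(\bu_0^\delta)\le C$. In this subsection we drop the superscript $\delta$
from the solution and the data.

\medskip\noindent{\bf First estimate.}
Extend $\bu\in C^0([0,T];\bH)$ by $\bu_0$ to negative times, and for $\tau>0$ set
\[
 \bu_\tau(t):=\frac1\tau\int_{t-\tau}^t\bu,\qquad\text{so that}\qquad
 \dt\bu_\tau=\frac{\bu-\bu(\cdot-\tau)}\tau,\quad m(\dt\bu_\tau)=0.
\]
Take $\bz=\bu(\cdot-\tau)$ in \eqref{VI}, divide by $\tau$ and integrate over
$(0,t)$. By \eqref{riesz},
\[
 \frac1\tau\int_{t-\tau}^tE_\delta(\bu)+\int_0^t(\dt\bu,\dt\bu_\tau)_*
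 \le E_\delta(\bu_0)+\int_0^t(\bg+\bh,\dt\bu_\tau)
 +\kappa\tau\int_0^t\|\dt\bu_\tau\|_*^2.
\]
Integrate the term with $\bg$ by parts and let $\tau\searrow0$. Since
$\bu_\tau\to\bu$ in $C^0([0,T];\bH)$ and in $H^1(0,T;\bV^*)$, at every Lebesgue
point $t$ of $E_\delta(\bu)$ we obtain
\[
 E_\delta(\bu(t))+\int_0^t\|\dt\bu\|_*^2
 \le E_\delta(\bu_0)+(\bg,\bu)\Big|_0^t-\int_0^t(\dt\bg,\bu)
 +\int_0^t\langle\dt\bu,\bh\rangle.
\]
Now add the identity
$\kappa\|\bu(t)\|_*^2=\kappa\|\bu_0\|_*^2+2\kappa\int_0^t(\dt\bu,\bu)_*$ and apply
\eqref{coer}. Note that $\|\bu\|_*+\|\bu\|\le C|\bu|_\delta$, and that \eqref{h2}
bounds $\bg$ in $C^0([0,T];\bH)$. Thus \eqref{h2} and Young's inequality yield
\[
 |\bu(t)|_\delta^2+\int_0^t\|\dt\bu\|_*^2
 \le C+C\int_0^t\bigl(1+\|\dt\bg\|\bigr)|\bu|_\delta^2\qquad\text{for a.e.\ }t.
\]
By Gronwall's lemma,
\begin{equation}\label{e1}
 \|\bu\|_{L^\infty(0,T;\bZ)}+\delta^{1/2}\|\bu\|_{L^\infty(0,T;\bV)}
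 +\|\dt\bu\|_{L^2(0,T;\bV^*)}\le C.
\end{equation}

\medskip\noindent{\bf Second estimate.}
Take $\bz=(m_\delta\pm\rho)\one$ in \eqref{VI}. The convex functions $\hb$ and
$\hb_\Gamma$ are finite, hence bounded, on $[m_0-2\rho,m_0+2\rho]$, so
$E_\delta(\bz)\le C$. Using \eqref{coer}, \eqref{e1} and then \eqref{riesz}, we find
\[
 \pm\rho\,(\bmu,\one)\le(\bmu,\bu-m_\delta\one)+C\bigl(1+\|\bff\|\bigr)
 \le C\bigl(1+\|\dt\bu\|_*+\|\bff\|\bigr).
\]
This bounds $m(\bmu)$ in $L^2(0,T)$. With $\bw:=\bmu+\bff-\bpi(\bu)$, we conclude
from \eqref{riesz} and \eqref{e1} that
\begin{equation}\label{e2}
 \|\bmu\|_{L^2(0,T;\bV)}+\|\bw\|_{L^2(0,T;\bH)}\le C.
\end{equation}

\medskip\noindent{\bf Third estimate.}
We argue at almost every fixed time. Let $b:=\beta^\circ(u_\Gamma)$. By {\bf A2},
$b$ is well defined and $|b|\le M(1+|\xi_\Gamma|)$, so $b\in H_\Gamma$. Moreover
$b\,\xi_\Gamma\ge0$, since both graphs pass through the origin and
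$\beta^\circ(0)=0$. Hence $b\,\xi_\Gamma\ge b^2/M-|b|$. By \eqref{w2},
Lemma~\ref{lem:sign} applies with $\bp=\bw-\bxi$, $\Theta=\beta$ and
$\bga=(\xi,b)$. It gives
\[
 \|\xi\|_H^2-(w,\xi)_H\le\int_\Gamma(w_\Gamma-\xi_\Gamma)\,b
 \le\int_\Gamma\Bigl((1+|w_\Gamma|)|b|-\frac{b^2}M\Bigr)
 \le\frac M4\int_\Gamma(1+|w_\Gamma|)^2,
\]
and therefore
\begin{equation}\label{xi}
 \|\xi\|_H^2\le\|w\|_H^2+\frac M2\int_\Gamma(1+|w_\Gamma|)^2.
\end{equation}
Finally, put $\eta:=\xi_\Gamma-\delta\Delta_\Gamma u_\Gamma\in L^2(0,T;H_\Gamma)$.
As $\bV$ is dense in $\bZ$, equation \eqref{w2} reads
\begin{equation}\label{eta}
 a_0(\bu,\bz)+(\xi,z)_H+(\eta,z_\Gamma)_{H_\Gamma}=(\bw,\bz)
 \qquad\forall\,\bz\in\bZ.
\end{equation}
Test functions with $z_\Gamma=0$ show that $\Delta u=\xi-w$, and
$\bz=\mathcal Rz_\Gamma$ shows that
$\|\eta\|_{Z_\Gamma^*}\le C(|\bu|_0+\|\xi\|_H+\|\bw\|)$. By
\eqref{e1}--\eqref{xi},
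\begin{equation}\label{e3}
 \|\xi\|_{L^2(0,T;H)}+\|\Delta u\|_{L^2(0,T;H)}
 +\|\eta\|_{L^2(0,T;Z_\Gamma^*)}\le C.
\end{equation}

\subsection{Passage to the limit}\label{ss:lim}

We restore the superscripts and take a sequence $\delta\searrow0$. By \eqref{e1},
\eqref{e2} and \eqref{e3}, along a subsequence we have \eqref{c2}--\eqref{c5},
$\xi^\delta\wto\xi$ in $L^2(Q)$, and \eqref{c7}, which defines $\xi_\Gamma$. By
\eqref{c4}, $\delta\Delta_\Gamma u_\Gamma^\delta\to0$ in $L^2(0,T;V_\Gamma^*)$, and
\eqref{c6} follows. Bounded subsets of $H^1(0,T;\bV^*)\cap L^\infty(0,T;\bZ)$ are
relatively compact in $C^0([0,T];\bH)$ \cite[\S8, Cor.~4]{Sim87}, whence
\eqref{c1}.

Consequently $\bu(0)=\bu_0$ and $\bw^\delta\wto\bw:=\bmu+\bff-\bpi(\bu)$ in
$L^2(0,T;\bH)$. The linear identities \eqref{w1} and \eqref{eta} pass to the limit,
the latter becoming \eqref{w20}. Maximal monotone operators are strongly-weakly
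closed, so $\xi\in\beta(u)$ a.e.\ in $Q$. Only \eqref{sub} is left.

Test \eqref{w2} by $\bu^\delta$, discard the term
$\delta|\nabla_\Gamma u_\Gamma^\delta|^2$, and compare with \eqref{w20} tested by
$\bu$. By \eqref{c1} and weak lower semicontinuity,
\begin{align*}
 \limsup_{\delta\searrow0}\int_\Sigma\xi_\Gamma^\delta u_\Gamma^\delta
 &\le\limsup_{\delta\searrow0}\Bigl(\int_0^T(\bw^\delta,\bu^\delta)
 -\int_Q\xi^\delta u^\delta-\int_Q|\nabla u^\delta|^2\Bigr)\\
 &\le\int_0^T(\bw,\bu)-\int_Q\xi u-\int_Q|\nabla u|^2
 =\int_0^T\langle\xi_\Gamma,u_\Gamma\rangle.
\end{align*}
Together with \eqref{c1}, \eqref{c6} and Fatou's lemma, this allows us to take the
lower limit in
\[
 \int_\Sigma\hb_\Gamma(u_\Gamma^\delta)
 +\int_\Sigma\xi_\Gamma^\delta(z_\Gamma-u_\Gamma^\delta)
 \le\int_\Sigma\hb_\Gamma(z_\Gamma),
\]
and we obtain \eqref{sub} for all $z_\Gamma\in L^2(0,T;V_\Gamma)$.

Now let $z_\Gamma\in L^2(0,T;Z_\Gamma)$, where we may assume
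$\hb_\Gamma(z_\Gamma)\in L^1(\Sigma)$. Choose $y_n\in L^2(0,T;V_\Gamma)$ with
$\|y_n-z_\Gamma\|_{L^2(0,T;Z_\Gamma)}\le1/n$, and put
$z_n:=(I+\frac1n\beta_\Gamma)^{-1}y_n$. The resolvent is $1$-Lipschitz and fixes
$0$. Hence $z_n\in L^2(0,T;V_\Gamma)$, and the Gagliardo form of the norm shows
that $\{z_n\}$ is bounded in $L^2(0,T;Z_\Gamma)$. Pointwise, $z_n$ minimizes
$s\mapsto\hb_\Gamma(s)+\frac n2|s-y_n|^2$. Comparing with $s=z_\Gamma$ gives
\begin{equation}\label{prox}
 \int_\Sigma\hb_\Gamma(z_n)+\frac n2\int_\Sigma|z_n-y_n|^2
 \le\int_\Sigma\hb_\Gamma(z_\Gamma)+\frac Cn.
\end{equation}
Thus $z_n\to z_\Gamma$ in $L^2(\Sigma)$, and so weakly in $L^2(0,T;Z_\Gamma)$. We
write \eqref{sub} for $z_n$, use \eqref{prox} and let $n\to\infty$. This proves
\eqref{sub} for $z_\Gamma$, and $(\bu,\bmu,\bxi)$ is a weak solution.

\subsection{Continuous dependence}\label{ss:cd}

Given two solutions as in Theorem~\ref{thm:main}, put $\be:=\bu_1-\bu_2$, so that
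$m(\be)=0$. Write \eqref{VI} for each solution with the other one as $\bz$, and
add. The energies cancel, and \eqref{riesz} leaves
\begin{equation}\label{diff}
 \frac12\frac d{dt}\|\be\|_*^2+\frac12|\be|_0^2
 \le2\kappa\|\be\|_*^2+(\bff_1-\bff_2,\be).
\end{equation}
The last term is at most $\frac14|\be|_0^2+C\|\bff_1-\bff_2\|^2$, and Gronwall's
lemma gives \eqref{cd}.

In particular the data determine $\bu$. Then \eqref{w20} determines first
$\mu-\xi$, by taking $z_\Gamma=0$, and next $\mu_\Gamma-\xi_\Gamma$. If $\beta$ is
single-valued, then $\xi=\beta(u)$ is determined, and in turn so are $\mu$, its
trace $\mu_\Gamma$, and $\xi_\Gamma$. Whenever a limit in \eqref{c1}--\eqref{c7}
does not depend on the subsequence, the whole family converges to it.
Theorem~\ref{thm:main} is proved.\qed

\subsection{Refined convergence}

We turn to Theorem~\ref{thm:ref}. By \eqref{same},
$|\beta_\Gamma^\circ|\le M^2(1+|\beta^\circ|)$ on $D(\beta)$, so bulk and boundary
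can exchange roles in the third estimate. Namely, Lemma~\ref{lem:sign} with
$\Theta=\beta_\Gamma$ and $\bga=(\beta_\Gamma^\circ(u^\delta),\xi_\Gamma^\delta)$
gives, in place of \eqref{xi},
\[
 \|\xi_\Gamma^\delta\|_{H_\Gamma}^2\le\|w_\Gamma^\delta\|_{H_\Gamma}^2
 +\frac{M^2}2\int_\Omega(1+|w^\delta|)^2.
\]
Hence \eqref{c6} holds weakly in $L^2(0,T;\bH)$, and
$\xi_\Gamma\in\beta_\Gamma(u_\Gamma)$ a.e.\ on $\Sigma$ by strong-weak closedness.
Green's formula in \eqref{w2} and \eqref{w20} then yields
\begin{equation}\label{bc}
 \partial_\nu u^\delta-\delta\Delta_\Gamma u_\Gamma^\delta
 =w_\Gamma^\delta-\xi_\Gamma^\delta\wto w_\Gamma-\xi_\Gamma=\partial_\nu u
 \qquad\text{in }L^2(\Sigma).
\end{equation}

What remains is linear elliptic theory. Let $\Lambda:=(-\Delta_\Gamma)^{1/2}$. The
Dirichlet-to-Neumann map differs from $\Lambda$ by an operator bounded on
$H_\Gamma$ \cite[Ch.~12, Prop.~C.1]{Tay}, and harmonic extension is bounded from
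$V_\Gamma$ to $H^{3/2}(\Omega)$ \cite[Ch.~2, \S7]{LM}. Split $v\in H^2(\Omega)$
into a harmonic function and a function with zero trace, whose $H^2$ norm is at
most $C\|\Delta v\|_H$. This gives
\begin{align}
 \|\partial_\nu v-\Lambda v_{|\Gamma}\|_{H_\Gamma}
 &\le C\bigl(\|\Delta v\|_H+\|v_{|\Gamma}\|_{H_\Gamma}\bigr),\label{ell1}\\
 \|v\|_{H^{3/2}(\Omega)}
 &\le C\bigl(\|\Delta v\|_H+\|v_{|\Gamma}\|_{V_\Gamma}\bigr).\label{ell2}
\end{align}
By \eqref{e1}, \eqref{e3}, \eqref{bc} and \eqref{ell1}, the sum
$\Lambda u_\Gamma^\delta+\delta\Lambda^2u_\Gamma^\delta$ is bounded in
$L^2(\Sigma)$. Its two terms have a nonnegative scalar product, so each is bounded.
Thus $u_\Gamma^\delta$ is bounded in $L^2(0,T;V_\Gamma)$ and
$\delta u_\Gamma^\delta$ in $L^2(0,T;H^2(\Gamma))$. By \eqref{ell2}, $u^\delta$ is
bounded in $L^2(0,T;H^{3/2}(\Omega))$. In view of \eqref{c1}, the remaining
regularity and convergence claims follow by weak compactness. The limits $\bu$, $0$
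and $\partial_\nu u$ do not depend on the subsequence, so the corresponding
convergences hold for the whole family.\qed

\subsection{Error estimate}

We prove Theorem~\ref{thm:err}. Since $\bu\in L^2(0,T;\bV)$ by
Theorem~\ref{thm:ref}, we may write \eqref{VI} for $\bu^\delta$ with $\bz=\bu$, and
for $\bu$ with $\bz=\bu^\delta$. In the sum, the energies contribute
\[
 (E_\delta-E_0)(\bu)-(E_\delta-E_0)(\bu^\delta)
 \le\frac\delta2\|\nabla_\Gamma u_\Gamma\|_{H_\Gamma}^2
\]
to the right-hand side. Hence $\be:=\bu^\delta-\bu$, which has zero mean, satisfies
\[
 \frac12\frac d{dt}\|\be\|_*^2+\frac12|\be|_0^2
 \le2\kappa\|\be\|_*^2+(\bff^\delta-\bff,\be)
 +\frac\delta2\|\nabla_\Gamma u_\Gamma\|_{H_\Gamma}^2,
\]
and we conclude as after \eqref{diff}.\qed

\appendix
\section{Appendix}

Initial data as required by Theorem~\ref{thm:main} are constructed in
\cite[Prop.~A.2]{CFS} under the assumption \eqref{same}. The argument behind
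\eqref{prox} shows that this assumption can be dropped.

\begin{prop}
Assume {\bf A1} and let $\bu_0$ satisfy \eqref{adm} with $\delta=0$. Then there are
$\bu_0^\delta\in\bV$, $\delta\in(0,1)$, which satisfy \eqref{adm} and \eqref{h1}
and converge weakly in $\bZ$ to $\bu_0$ as $\delta\searrow0$.
\end{prop}

\begin{proof}
The last step of Subsection~\ref{ss:lim}, carried out on $\Gamma$ instead of
$\Sigma$, gives $z_n\in V_\Gamma$ with $z_n\wto u_{0\Gamma}$ in $Z_\Gamma$ and
$\int_\Gamma\hb_\Gamma(z_n)\le C$. Then
$\by_n:=\bu_0+\mathcal R(z_n-u_{0\Gamma})$ belongs to $\bV$ and tends to $\bu_0$
weakly in $\bZ$, hence strongly in $\bH$. Put $\lambda_n:=\|y_n-u_0\|_H+1/n$ and
$\bv_n:=(I+\lambda_n\beta)^{-1}\by_n$ componentwise. These elements of $\bV$ are
bounded in $\bZ$ and, as in \eqref{prox},
\[
 \int_\Omega\hb(v_n)+\frac1{2\lambda_n}\|v_n-y_n\|_H^2
 \le\int_\Omega\hb(u_0)+\frac{\lambda_n}2.
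\]
So $v_n\to u_0$ in $H$, and therefore $\bv_n\wto\bu_0$ in $\bZ$. The trace of $v_n$
lies between $0$ and $z_n$, whence
$\hb_\Gamma(v_{n\Gamma})\le\hb_\Gamma(z_n)$. After discarding finitely many terms
we have $m(\bv_n)\in\operatorname{Int}D(\beta_\Gamma)$. Finally, take
$\bu_0^\delta:=\bv_{n(\delta)}$, where $n(\delta)\to\infty$ as $\delta\searrow0$
so slowly that $\delta|\bv_{n(\delta)}|_1^2$ stays bounded.
\end{proof}

\end{document}
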